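\documentclass[12pt, reqno]{amsart}
\usepackage{amsmath,amssymb,amsfonts}
\usepackage{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\numberwithin{equation}{section}

\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\ip}[2]{\langle #1, #2 \rangle}
\newcommand{\dfn}[1]{{\bf #1}}
\DeclareMathOperator{\IM}{Im}
\DeclareMathOperator{\diag}{diag}

\title[One positive functional suffices]{One positive functional suffices
to write a free Pick function as a homomorphic Cauchy transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Pascoe and Tully-Doyle identified the free Pick functions that behave like
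$-Z^{-1}$ at infinity with the Cauchy transforms attached to homomorphic
conditional expectations. We give a short direct proof. A single linear
functional is extended by M.~Riesz's theorem, and the required operator is
written down on its GNS space. We also show how the range and the continuity
of the expectation must be understood for the theorem to hold.
\end{abstract}
\maketitle

\tableofcontents

\section{Introduction}

The Cauchy transform of a probability measure can be recognized from its
behavior at infinity.

\begin{theorem}[Nevanlinna \cite{nev22}]
An analytic function $f$ on the upper half plane has the form
$$f(z)=\int_\R \frac{d\mu(t)}{t-z}$$
for a probability measure $\mu$ exactly when $\IM f\geq 0$ and
$sf(sz)\to -z^{-1}$ as $s\to+\infty$ for every $z$.
\end{theorem}

Operator-valued free probability calls for a version of this theorem over a
$C^*$-algebra. Williams \cite{will13} found one for bounded random
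variables. Pascoe and Tully-Doyle \cite{ptd16} treated the unbounded case,
using a wider class of expectations. Their proof rests on the realization
theory of noncommutative functions. We prove their theorem with the tool that
M.~Riesz \cite{riesz23} used on the moment problem, the extension of a
positive linear functional.

\subsection{The noncommutative context}

Throughout, $B$ is a unital $C^*$-algebra, represented faithfully and
unitally in the algebra $\LL(H)$ of bounded operators on a Hilbert space $H$.
Any such representation will do. We write $T>0$ when $T$ is positive and
invertible, and $\IM T=(T-T^*)/2i$. The \dfn{upper half plane} and the
\dfn{closed upper half plane} over $B$ are
\begin{align*}
\Pi(B)&=\bigcup_{n\geq 1}\{Z\in M_n(B) : \IM Z>0\},\\
\overline{\Pi}(B)&=\bigcup_{n\geq 1}\{Z\in M_n(B) : \IM Z\geq 0\}.
\end{align*}
A map $f$ on $\Pi(B)$ is a \dfn{free function} if it preserves the sizes of
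matrices and $\Gamma f(Z)=f(W)\Gamma$ whenever $\Gamma$ is a rectangular
scalar matrix with $\Gamma Z=W\Gamma$. Such a map respects direct sums and
scalar similarities. It is a \dfn{free Pick function} if also
$\IM f(Z)\geq0$ for all $Z$.

We suppress amplifications. Linear maps act on matrices entry by entry, and
an operator $A$ on a Hilbert space $K$ acts on $K^n$ as $A\otimes I_n$.
Inner products are linear in the first variable.

Suppose $A$ is self-adjoint, possibly unbounded, and $Y$ is bounded with
$\IM Y\geq\varepsilon>0$. Taking the imaginary part of $\ip{(A-Y)y}{y}$ shows
that $A-Y$ is bounded below by $\varepsilon$, and the same holds for its
adjoint $A-Y^*$. Hence $A-Y$ is invertible and
\begin{equation}\label{bound}
\|(A-Y)^{-1}\|\leq 1/\varepsilon .
\end{equation}
If $A$ is affiliated to a von Neumann algebra $M$ and $Y\in M_n(M)$, then the
inverse lies in $M_n(M)$, by the double commutant theorem.

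\subsection{Main result}

\begin{definition}
Let $\hat B$ be a unital $C^*$-subalgebra of a von Neumann algebra $M$. A
\dfn{homomorphic conditional expectation} is a unital completely positive map
$E:M\to\LL(H)$ that restricts to a $*$-homomorphism of $\hat B$ onto $B$. We
call $E$ \dfn{$B$-valued} if $E(M)=B$. A \dfn{symmetric dilation} for $E$ is
a unital completely positive map $\psi:B\to\hat B$ with
$E\circ\psi=\mathrm{id}_B$.
\end{definition}

\begin{theorem}\label{main}
For a free function $f:\Pi(B)\to\overline{\Pi}(B)$, conditions (1) and (2)
below are equivalent.
\begin{enumerate}
\item For each $Z\in\Pi(B)$, in the weak operator topology,
\begin{equation}\label{asym}
\lim_{s\to+\infty} sf(sZ)=-Z^{-1}.
\end{equation}
\item There are
\begin{enumerate}
\item a von Neumann algebra $M$ with a unital $C^*$-subalgebra $\hat B$,
\item a self-adjoint operator $A$, possibly unbounded, affiliated to $M$,
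\item a normal homomorphic conditional expectation $E$ on $M$,
\item a symmetric dilation $\psi:B\to\hat B$ for $E$,
\end{enumerate}
such that for all $Z\in\Pi(B)$,
\begin{equation}\label{rep}
f(Z)=E\left[(A-\psi(Z))^{-1}\right].
\end{equation}
\end{enumerate}
\end{theorem}

This is \cite[Theorem 1.5]{ptd16}, with its conventions made explicit. The
printed statement writes $E:M\to B$. It does not name a topology for the
limit, and it does not ask that $E$ be normal or that $\psi$ be unital. The
construction in \cite{ptd16}, like ours, produces a unital $\psi$ and a
compression $E(m)=V^*mV$. \emph{Read literally, the printed statement is
false in both directions}, as Subsection~\ref{failure} shows. The next
proposition says what is true for norm limits, for non-normal $E$ and for
$B$-valued $E$.

\begin{proposition}\label{variants}
\leavevmode
\begin{enumerate}
\item Let $f$ be given by \eqref{rep}, where $E$ need not be normal. Then
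\eqref{asym} holds weakly (respectively, in norm) for all $Z$ if and only if
$E[A^2(A^2+s^2)^{-1}]\to0$ weakly (respectively, in norm) as $s\to+\infty$.
\item If $B$ is injective, every free Pick function satisfying \eqref{asym}
has a representation \eqref{rep} in which $E$ is $B$-valued, though perhaps
not normal.
\item If $B$ is a von Neumann algebra that is not injective, some free Pick
function satisfying \eqref{asym} in norm has no representation \eqref{rep}
in which $E$ is $B$-valued.
\end{enumerate}
\end{proposition}

The proposition is proved in Section~\ref{secvariants}. It plays no part in
the proof of Theorem~\ref{main}.

The argument of \cite{ptd16} moves $f$ to the unit ball by a Cayley
transform. There it invokes the Herglotz representation of \cite{ppt16},
which comes from the Agler decomposition of Ball, Marx and Vinnikov
\cite{bmv16} by a lurking isometry. It then analyzes a unitary near the
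spectral point $1$, transforms back, and obtains multiplicativity from
nilpotent matrices.

The closest later work approaches the decomposition through completely
positive maps. Ball, Marx and Vinnikov \cite{bmv22} prove Arveson extension
and domination theorems for noncommutative kernels, first on finite sets and
then in general by an inverse limit. Pascoe and Tully-Doyle \cite{ptd22}
derive realizations from Stinespring factorizations of Lyapunov maps. Ter
Horst, van der Merwe, Vinnikov and Woerdeman \cite{hmvw26} use Arveson
extensions to interpolate at one matrix point.

Our proof needs no realization theorem, no extension or dilation of
completely positive maps, no passage from finite sets to the whole domain, no
Cayley transform and no analyticity. Two observations are responsible. First,
once a vector is attached to each point of $\Pi(B)$, the object to be
extended is a \emph{scalar} functional. Second, Riesz's theorem does not
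require an order unit, so it handles \emph{all points at once}.

Several ingredients are borrowed. Lemma~\ref{lyap} expresses the Lyapunov
order of Cohen and Lewkowicz \cite{cl09}, which Muhly and Solel \cite{ms11}
carried to noncommutative interpolation. Its proof by similarity appears, for
one variable, in \cite[Section 2]{hmvw26}. Building a symmetric operator from
a Pick kernel goes back to Sz.-Nagy and Kor\'anyi \cite{nk56}. Bounding model
vectors along a ray to the boundary is a device from \cite{amy12, aty16}.

\subsection{Failure of the main result without the conventions}
\label{failure}

\emph{The expectation cannot always be $B$-valued.} Suppose that it is. Let
$(b_k)$ be a bounded increasing sequence of self-adjoint elements of $B$, and
let $m=\sup_k\psi(b_k)$ in $M$. Then $E(m)\geq b_k$ for all $k$. If $b\in B$
is another upper bound, then $\psi(b)\geq m$, so $b\geq E(m)$. Thus every
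such sequence has a least upper bound in $B$. This is false for $B=C[0,1]$,
so over that algebra even $-Z^{-1}$ has no $B$-valued representation.

\emph{The expectation needs some continuity.} Take $B=\hat B=\C$,
$M=\ell^\infty$ and $A=\diag(1,2,3,\dots)$, and let $E$ be the limit along a
free ultrafilter. Then \eqref{rep} gives $f=0$.

\emph{Condition (2) does not give a norm limit.} Keep the same $M$ and $A$,
and take $B=\hat B=M$ and $E=\psi=\mathrm{id}$. Then $\|sf(is)-i\|=1$ for
every $s>0$.

\emph{The dilation must be unital.} Take $B=\C$ and $M=M_2(\C)$, with
$\hat B$ the diagonal matrices and $E(m)=m_{11}$. For $\psi(z)=\diag(z,0)$
and $A=\left(\begin{smallmatrix}0&1\\1&0\end{smallmatrix}\right)$, formula
\eqref{rep} again gives $f=0$.

\section{Proof of the main result}

We quote two classical facts. The first is von Neumann's theorem that a
densely defined symmetric operator with equal deficiency indices has a
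self-adjoint extension \cite[Section X.1]{rs75}. The second is the following.

\begin{theorem}[M.~Riesz \cite{riesz23}]\label{riesz}
Let $X$ be a real vector space, $C\subseteq X$ a convex cone and
$X_0\subseteq X$ a subspace. Assume that for each $x\in X$ there is
$y\in X_0$ with $y-x\in C$. Then a linear functional $\ell$ on $X_0$ that is
nonnegative on $X_0\cap C$ has a linear extension to $X$ that is nonnegative
on $C$.
\end{theorem}

This is the Hahn--Banach theorem for the sublinear functional
$p(x)=\inf\{\ell(y):y\in X_0,\ y-x\in C\}$. The positivity needed to apply it
comes from similarity invariance.

\begin{lemma}\label{lyap}
Let $f$ be a free Pick function, let $Z\in\Pi(B)$, and let $P$ be a Hermitian
scalar matrix of the same size. If $\IM(PZ)\geq0$, then $\IM(Pf(Z))\geq0$.
\end{lemma}

\begin{proof}
For $t>0$ we have $\IM((P+t)Z)\geq t\IM Z>0$. So $(P+t)Z$ is invertible, and
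hence so is $P+t$. As this holds for all $t>0$, we get $P\geq0$. Put
$S=(P+t)^{1/2}$ and $W=SZS^{-1}$. Then
$$S(\IM W)S=\IM((P+t)Z)>0,$$
so $W\in\Pi(B)$ and $f(W)=Sf(Z)S^{-1}$. Therefore
$$\IM((P+t)f(Z))=S(\IM f(W))S\geq0.$$
Let $t\to0$.
\end{proof}

As in \cite{ptd16}, we first represent $f$ under a growth condition alone.

\begin{theorem}\label{general}
Let $f:\Pi(B)\to\overline{\Pi}(\LL(H))$ be a free function such that
$\liminf_{s\to+\infty}s\|f(is)\|<\infty$. Then there are a Hilbert space $K$,
a self-adjoint operator $A$ on $K$, a unital completely positive map
$\psi:B\to\LL(K)$ and a bounded operator $V:H\to K$ with
$$f(Z)=V^*(A-\psi(Z))^{-1}V\qquad\text{for all } Z\in\Pi(B).$$
\end{theorem}

\begin{proof}
Let $J$ be the set of triples $(Z,h,j)$, where $Z\in\Pi(B)$ has some size
$n$, $h\in H^n$ and $1\leq j\leq n$. The $n$ triples that share a pair
$(Z,h)$ form a \emph{block}. Define a block diagonal $J\times J$ matrix over
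$B$, and two columns with entries in $H$, by
$$\bZ=\bigoplus_{(Z,h)}Z,\qquad \bu_{(Z,h,j)}=h_j,\qquad
\bv_{(Z,h,j)}=(f(Z)h)_j .$$
Call a matrix or a row \emph{finite} if it has only finitely many nonzero
entries. The arrays $\bZ,\bu,\bv$ will only be multiplied by finite ones, so
all sums below are finite.

\medskip\noindent
{\bf The functional.}
Let $X$ be the real space of finite self-adjoint $J\times J$ matrices over
$B$, and let $C$ be the cone of positive ones. Let $X_0$ consist of the
matrices $\IM(P\bZ)$, where $P$ is a finite Hermitian scalar matrix. Set
\begin{equation}\label{ell}
\ell(\IM(P\bZ))=\IM\ip{P\bv}{\bu}.
\end{equation}
A given $P$ is supported on finitely many blocks. Let $W$ be the direct sum
of their points and $w$ the direct sum of their vectors. Since $f$ respects
direct sums, \eqref{ell} reads
$$\ell(\IM(PW))=\ip{\IM(Pf(W))w}{w}.$$
By Lemma~\ref{lyap}, the right side is nonnegative when $\IM(PW)\geq0$.
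Applying this to $P$ and $-P$ shows that it vanishes when $\IM(PW)=0$. Thus
$\ell$ is well defined, linear, and nonnegative on $X_0\cap C$.

Any $x\in X$ is also supported on finitely many blocks. If $P$ is a large
multiple of the identity matrix of those blocks, then $x\leq\IM(P\bZ)$. By
Theorem~\ref{riesz}, $\ell$ extends to $X$ and stays nonnegative on $C$.
Extend it complex linearly to all finite matrices over $B$.

\medskip\noindent
{\bf The space $K$ and the map $\psi$.}
For finite rows $\xi,\eta$ over $B$, put $\ip{\xi}{\eta}=\ell(\eta^*\xi)$.
This form is positive semidefinite, and $\|b\xi\|\leq\|b\|\|\xi\|$ for
$b\in B$ because $\xi^*b^*b\xi\leq\|b\|^2\xi^*\xi$. Divide out the null
vectors and complete. Left multiplication gives a unital $*$-representation
$\pi$ of $B$ on the resulting Hilbert space. Let $K$ be the closure of the
\emph{scalar} rows, let $Q$ be the orthogonal projection onto $K$, and put
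$\psi(b)=Q\pi(b)|_K$. Then $\psi$ is unital and completely positive.

From now on $\xi$ and $\eta$ are finite scalar rows. Thus $\xi\bZ$ is a
finite row over $B$, while $\xi\bu$ and $\xi\bv$ are vectors in $H$. We have
\begin{equation}\label{green}
\ip{\xi\bZ}{\eta}-\ip{\xi}{\eta\bZ}
=\ip{\xi\bv}{\eta\bu}-\ip{\xi\bu}{\eta\bv}.
\end{equation}
Indeed, for $\eta=\xi$ this is $2i$ times \eqref{ell} with $P=\xi^*\xi$, and
the general case follows by polarization.

\medskip\noindent
{\bf The operator $V$.}
Let $s\to+\infty$ along a sequence on which $s\|f(is)\|\leq c$. Fix $k\in H$,
and let $\eta_s$ be the standard basis row with index $(is,k,1)$. Then
$$\eta_s\bZ=is\,\eta_s,\qquad \eta_s\bu=k,\qquad \eta_s\bv=f(is)k.$$
With $\xi=\eta=\eta_s$, identity \eqref{green} gives
$s\|\eta_s\|^2=\IM\ip{f(is)k}{k}$, so $\|s\eta_s\|\leq\sqrt c\,\|k\|$. With
$\xi$ arbitrary and $\eta=\eta_s$, it gives
$$\ip{\xi\bv}{k}
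=i\ip{\xi}{s\eta_s}+\ip{\xi\bZ}{\eta_s}+\ip{\xi\bu}{f(is)k}.$$
The last two terms tend to $0$. Hence $\|\xi\bv\|\leq\sqrt c\,\|\xi\|$, and
there is a bounded operator $V:H\to K$ with $V^*\xi=\xi\bv$.

\medskip\noindent
{\bf The operator $A$.}
Define
$$A_0\xi=Q(\xi\bZ)+V(\xi\bu).$$
Identity \eqref{green} says precisely that
$\ip{A_0\xi}{\eta}=\ip{\xi}{A_0\eta}$. In particular, if $\|\xi\|=0$, then
$A_0\xi$ is orthogonal to every $\eta$ and so vanishes. Thus $A_0$ is a well
defined symmetric operator with dense domain in $K$.

Given a pair $(Z,h)$, let $e_1,\dots,e_n$ be the standard basis rows of its
block, and regard $e=(e_1,\dots,e_n)$ as a vector in $K^n$. Since
$e_j\bZ=\sum_l Z_{jl}e_l$, the definitions of $A_0$ and $V$ give
\begin{equation}\label{state}
(A_0-\psi(Z))e=Vh,\qquad V^*e=f(Z)h.
\end{equation}
The operator $A_0\oplus(-A_0)$ has equal deficiency indices, so it has a
self-adjoint extension $A$. Replace $K$, $\psi$, $V$ and $e$ by $K\oplus K$,
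$\psi\oplus\psi$, $h\mapsto(Vh,0)$ and $(e,0)$. Then \eqref{state} holds with
$A$ in place of $A_0$. Since $\IM\psi(Z)>0$, we may solve for $e$, and we
obtain $f(Z)h=V^*(A-\psi(Z))^{-1}Vh$.
\end{proof}

It remains to read off the behavior at infinity.

\begin{lemma}\label{limit}
If $A$ is self-adjoint and $Y$ is bounded with $\IM Y>0$, then the operators
$R_s=s(A-sY)^{-1}$, $s>0$, are uniformly bounded and converge strongly to
$-Y^{-1}$ as $s\to+\infty$.
\end{lemma}

\begin{proof}
We have $R_s=(A/s-Y)^{-1}$, so \eqref{bound} gives the uniform bound. For $y$
in the dense domain of $A$,
\begin{equation}\label{resolvent}
(1+R_sY)y=s^{-1}R_sAy\longrightarrow0.
\end{equation}
Hence $R_sY\to-1$ strongly.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
$(2)\Rightarrow(1)$. By Lemma~\ref{limit} and normality, $sf(sZ)$ converges
weakly to $-E[\psi(Z)^{-1}]$. This equals $-Z^{-1}$, because $E$ is a unital
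homomorphism on $\hat B$ and $E\circ\psi=\mathrm{id}_B$.

$(1)\Rightarrow(2)$. The sequence $sf(is)$, $s=1,2,\dots$, converges weakly
and is therefore bounded. Take $K,A,\psi,V$ from Theorem~\ref{general}.
Comparing Lemma~\ref{limit} with \eqref{asym}, we find
$$V^*\psi(Z)^{-1}V=Z^{-1}.$$
At $Z=i$ this says that $V^*V=1$. Next let $b=b^*\in B$, and put
$r=(b+i)^{-1}$ and $R=(\psi(b)+i)^{-1}$. At $Z=b+i$ we get $V^*RV=r$. Taking
imaginary parts gives $V^*R^*RV=r^*r$. Consequently
$$(RV-Vr)^*(RV-Vr)=r^*r-r^*r-r^*r+r^*r=0.$$
So $RV=Vr$, which means $\psi(b)V=Vb$. By linearity this holds for all
$b\in B$.

Let $M=\LL(K)$, let $E(m)=V^*mV$, and let $\hat B$ be the $C^*$-algebra
generated by $\psi(B)$. The map $E$ is normal, unital and completely
positive, and
$$E(\psi(b_1)\cdots\psi(b_k))=V^*Vb_1\cdots b_k=b_1\cdots b_k .$$
Hence $E$ restricts to a $*$-homomorphism of $\hat B$ onto $B$, and
$E\circ\psi=\mathrm{id}_B$. Formula \eqref{rep} is the conclusion of
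Theorem~\ref{general}.
\end{proof}

\section{Proof of the variants of the main result}\label{secvariants}

For part (1) of Proposition~\ref{variants} we use two standard properties of
a unital completely positive map $E$ \cite[Chapter 3]{paulsen}. It satisfies
the Schwarz inequality $E(m)^*E(m)\leq E(m^*m)$ at every matrix level. Also,
$E(my)=E(m)E(y)$ for all $m$ whenever $y$ lies in a $C^*$-subalgebra on which
$E$ is multiplicative.

For part (3) we use a theorem of Haagerup
\cite[Theorem 2.6 and Corollary 2.8]{haa85}: a von Neumann algebra $B$ is
injective if and only if every completely bounded map $B\to B$ is a linear
combination of completely positive maps $B\to B$.

\begin{proof}[Proof of Proposition~\ref{variants}]
(1) Put $T_s=A(A-is)^{-1}$, so that $T_s^*T_s=A^2(A^2+s^2)^{-1}$. Then
$s\IM f(is)=1-E(T_s^*T_s)$. So \eqref{asym} at $Z=i$ forces
$E(T_s^*T_s)\to0$ in the same topology.

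Conversely, fix $Z$, put $Y=\psi(Z)$, and let $R_s$ be as in
Lemma~\ref{limit}. On the domain of $A$ we have $A/s=(A/s-i)T_s$, so
\eqref{resolvent} yields
$$1+R_sY=\bigl(1+R_s(Y-i)\bigr)T_s .$$
The first factor on the right has norm at most some $\gamma$ independent of
$s$. Let $G_s=1+sf(sZ)Z=E(1+R_sY)$. By the Schwarz inequality,
$$G_s^*G_s\leq\gamma^2E(T_s^*T_s).$$
Thus $G_s\to0$ strongly if $E(T_s^*T_s)\to0$ weakly, and in norm if
$E(T_s^*T_s)\to0$ in norm. Finally, $sf(sZ)+Z^{-1}=G_sZ^{-1}$.

(2) By injectivity there is a unital completely positive map
$\Phi:\LL(H)\to B$ that fixes $B$. Replace the map $E$ of Theorem~\ref{main}
by $\Phi\circ E$. This changes neither $E|_{\hat B}$ nor the right side of
\eqref{rep}, since both already take values over $B$.

(3) By Haagerup's theorem there is a complete contraction $\varphi:B\to B$
that is not a linear combination of completely positive maps $B\to B$. Define
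$$g(Z)=i+\varphi\bigl((Z+i)^{-1}\bigr),\qquad f(Z)=-(Z+g(Z))^{-1}.$$
Since $\|(Z+i)^{-1}\|\leq1$, we have $\IM g\geq0$ and $\|g\|\leq2$. So $f$ is
a free Pick function, and $sf(sZ)=-(Z+g(sZ)/s)^{-1}\to-Z^{-1}$ in norm.

Suppose that \eqref{rep} holds with a $B$-valued $E$. Differentiate it at
$Z=i$ in the direction $b\in B$. With $R=(A-i)^{-1}$, the result is
$$f(i)\bigl(b+\tfrac14\varphi(b)\bigr)f(i)=E(R\psi(b)R),$$
that is,
$$\varphi(b)=4f(i)^{-1}E(R\psi(b)R)f(i)^{-1}-4b.$$
By polarization, a map $m\mapsto xmy$ on a $C^*$-algebra is a linear
combination of maps $m\mapsto z^*mz$. Apply this in $M$ with $x=y=R$, and in
$B$ with $x=y=f(i)^{-1}$. It follows that $\varphi$ is a linear combination
of completely positive maps $B\to B$, a contradiction.
\end{proof}

\end{document}
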